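\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact large-cutoff energies of the acoustic and the BEC polaron\\ and the error of Feynman's approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, with rigorous error bounds, the large-cutoff ground-state energies of the Bose-Einstein condensate (BEC) polaron and of the acoustic polaron, and compare them with Feynman's variational approach. For the BEC polaron we obtain an expansion that is uniform in the coupling $\alpha$ and the cutoff $q_c$. It shows that the fully renormalized energy equals $c_2\alpha^2\ln\alpha+e_*\alpha^2+O(\alpha)$ with an explicit $c_2>0$. Feynman's energy is too high by $c_2\alpha^2\ln(q_c/\alpha)+O(\alpha+\alpha^2)$, and the best isotropic quadratic action recovers only an explicit fraction of this term. For the acoustic polaron with cutoff $k_0\to\infty$ we prove a first-order self-trapping transition at a value $\lambda_c<2.494$ of $\alpha k_0$. Second-order perturbation theory is asymptotically exact at every coupling below the transition, and Pekar's theory at every coupling above it. Feynman's approach puts the transition at $2.531$. Between the two thresholds its relative error tends to $100\%$, so the few-percent agreement seen in Monte Carlo calculations does not persist at large cutoff.
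\end{abstract}
\maketitle

\section{Introduction}

A particle that moves through a deformable medium carries a distortion with it, and the two form a polaron \cite{Landau}. Fr\"ohlich's Hamiltonian \cite{Frohlich} describes this situation when the medium is a continuum. For optical phonons the ground-state energy is well understood. Perturbation theory applies at weak coupling, and Pekar's product state \cite{Pekar} becomes exact at strong coupling \cite{DV,LT,BS}. Feynman's variational path integral \cite{Feynman} stays within a few percent of Diagrammatic Monte Carlo (DiagMC) results in between \cite{PS}.

Vlietinck \emph{et al.} \cite{Vlietinck} asked whether Feynman's approach is equally reliable for phonons with dispersion. They applied DiagMC to the BEC polaron \cite{Tempere} and to the acoustic polaron \cite{Sumi,PD}. At the cutoffs they simulated, the two methods agreed to a few percent for both systems. Once the linear divergence of the BEC polaron was subtracted, a large discrepancy appeared.

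That discrepancy was traced to a further divergence, proportional to $\alpha^2\ln q_c$, by renormalization-group and variational calculations \cite{GrusdtRG,Shchadilova,GrusdtAll}. Lampart \cite{Lampart} computed its coefficient and proved that the renormalized Hamiltonian exists at each fixed coupling. His theorem gives neither a rate of convergence nor the dependence of the limiting energy on the coupling. Ichmoukhamedov and Tempere \cite{IT} found numerically that a general quadratic action removes much of the discrepancy. They also showed that, in an expansion around this action, the first term of the series for the second cumulant drops out. The rigorous strong-coupling results of My\'sliwy and Seiringer \cite{MS} concern a fixed, ultraviolet-regular interaction with gapped phonons.

For the acoustic polaron, self-trapping goes back to Toyozawa's adiabatic argument \cite{Toyozawa}. The quantitative evidence is variational \cite{Sumi,PD} or numerical \cite{Fantoni,Vlietinck}. Variational bounds can produce transitions that are not really there \cite{GL}, and we know of no proof that locates this one or determines the energy below it.

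In this work we determine the large-cutoff energy of both systems without assuming weak coupling, together with the error of Feynman's approach. Section~\ref{models} defines the models. Section~\ref{methods} recalls the variational method and develops estimates for the exact path integral. The results, Theorems~\ref{thmBEC} and \ref{thmAC}, are stated and proved in Sec.~\ref{results}. All quoted numbers come from elementary closed-form expressions.

\section{Large polaron models}\label{models}

With $\hbar=1$, both systems have the Hamiltonian
\begin{equation}
\hat H=\frac{\hat{\mathbf p}^2}{2M}+\int d^3k\,\omega(k)\,\hat b_\bk^\dagger\hat b_\bk
+\int d^3k\,v(k)\big(e^{i\bk\cdot\hat\bx}\hat b_\bk+\mathrm{h.c.}\big),
\end{equation}
where $v$ is real and $\int d^3k\,v^2(1+1/\omega)<\infty$. We denote the bottom of the spectrum by $E$. Let $X_t$ be Brownian motion with variance $t/M$ per component, and let $\EE$ be its expectation. Integrating out the phonons gives the standard representation \cite{Feynman,BT}
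\begin{equation}\label{FK}
E=-\lim_{T\to\infty}\frac1T\ln\EE\,e^{A},\qquad
A=\int d^3k\iint_{0<t'<t<T}dt\,dt'\,K(k,t-t')\cos\bk\cdot(X_t-X_{t'}),
\end{equation}
with the kernel $K(k,u)=v(k)^2e^{-\omega(k)u}$.

\subsection{BEC polaron}

We use the units of Ref.~\cite{Vlietinck}, in which the boson mass and the healing length equal one, and we omit the constant mean-field energy. Put
\begin{equation}
\mu=\frac{M}{1+M},\qquad s=\frac{\mu}{M},\qquad a=\frac{1}{16\pi^2\mu^2}.
\end{equation}
With $\alpha=a_{IB}^2/(a_{BB}\xi)$, the model has $\omega=\frac k2\sqrt{k^2+2}$ and $v^2=\alpha ak/\sqrt{k^2+2}$ for $k<q_c$.

We rescale momenta by $\alpha$ and times by $\alpha^{-2}$ in Eq.~(\ref{FK}). This gives the exact relation
\begin{equation}\label{scaling}
E=\alpha^2f_\eta(R),\qquad \eta=1/\alpha,\qquad R=q_c/\alpha,
\end{equation}
where $f_\eta(R)$ is the energy for the kernel
\begin{equation}
K^\eta(k,u)=\frac{ak}{\sqrt{k^2+2\eta^2}}\exp\Big(-\frac{uk}{2}\sqrt{k^2+2\eta^2}\Big)
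\end{equation}
restricted to $k<R$. The kernel $K^0=ae^{-k^2u/2}$ contains no length scale. We have $0\le K^\eta\le K^0$, and direct integration gives
\begin{equation}\label{Kdiff}
\int_0^\infty du\,(K^0-K^\eta)=\frac{4a\eta^2}{k^2(k^2+2\eta^2)},\qquad
\int_0^\infty du\,u\,(K^0-K^\eta)\le\frac{4a}{k^4}\min\Big(1,\frac{3\eta^2}{k^2}\Big).
\end{equation}

\subsection{Acoustic polaron}

Here the mass and the sound velocity equal one, $\omega=k$, and $v^2=\alpha k/(2\pi^2)$ for $k<k_0$. We set
\begin{equation}
\lambda=\alpha k_0,\qquad \eps=1/k_0,\qquad dn=\frac{\lambda}{2\pi^2}\,1_{k<1}\,d^3k .
\end{equation}
Rescaling momenta by $k_0$ and times by $k_0^{-2}$ gives $E=k_0^2E_\eps$, where $E_\eps$ is the energy for
\begin{equation}\label{KAC}
K(k,u)\,d^3k=\eps k\,e^{-\eps ku}\,dn .
\end{equation}

For a normalized wave function $\psi$, let $\hat\rho_\bk=\int d^3x\,|\psi|^2e^{-i\bk\cdot\bx}$ and
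\begin{equation}
\mathcal T(\psi)=\frac12\int d^3x\,|\nabla\psi|^2,\qquad
\mathcal I(\psi)=\frac1{2\pi^2}\int_{k<1}d^3k\,|\hat\rho_\bk|^2 .
\end{equation}
The Pekar energy and its binding threshold are
\begin{equation}
e_P(\lambda)=\inf_\psi\,(\mathcal T-\lambda\mathcal I),\qquad \lambda_c=\inf_\psi\,\mathcal T/\mathcal I .
\end{equation}
Thus $e_P=0$ for $\lambda\le\lambda_c$ and $e_P<0$ for $\lambda>\lambda_c$. The product of $\psi$ with a coherent phonon state gives $E_\eps\le e_P(\lambda)$.

Restricting $\psi$ to ground states of isotropic oscillators of frequency $\Omega$ gives
\begin{equation}
e_G(\lambda)=\inf_{\Omega>0}\Big[\frac{3\Omega}4-\int dn\,e^{-k^2/2\Omega}\Big].
\end{equation}
We call the corresponding threshold $\lambda_F$.

\section{Analytical methods}\label{methods}

\subsection{Feynman variational path integral}

A translation-invariant, isotropic quadratic trial action is specified by the power spectrum $S(\nu)/M$ of the velocity. We allow every even, continuous $S>0$ with $S-1=O(\nu^{-2})$ at infinity. The Jensen-Feynman inequality then states that $E\le E_S$, where \cite{Saitoh,IT}
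\begin{gather}
E_S=\mathcal R-\int d^3k\int_0^\infty du\,K(k,u)\,e^{-k^2\sigma^2(u)/2},\qquad
\mathcal R=\frac32\int\frac{d\nu}{2\pi}\,(S-1-\ln S),\label{ES}\\
\sigma^2(u)=\frac uM\int d\nu\,p_u(\nu)S(\nu),\qquad p_u(\nu)=\frac{1-\cos\nu u}{\pi u\nu^2}.
\end{gather}
The function $p_u$ is a probability density. Replacing $S$ by $\min(S,1)$ lowers both $\mathcal R$ and $\sigma^2$, so we may assume $S\le1$.

Let $E^Q=\inf_SE_S$. Feynman's energy $E^F$ is the infimum over $S=(\nu^2+W^2)/(\nu^2+\Omega^2)$ with $0<W\le\Omega$. The choice $S=1$ gives the second-order energy $E^{(2)}$. Hence
\begin{equation}\label{chain}
E\le E^Q\le E^F\le E^{(2)} .
\end{equation}
All four energies scale in the same way under the rescalings of Sec.~\ref{models}.

\subsection{Bounds on the exact path integral}

Since the cosine in Eq.~(\ref{FK}) and the Gaussian factor in Eq.~(\ref{ES}) are bounded by one, we have the following comparison.

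\begin{lemma}\label{compare}
Replacing $K$ by $K'$ changes each of $E$, $E^Q$ and $E^F$ by at most $\int d^3k\int_0^\infty du\,|K-K'|$.
\end{lemma}

The next lemma controls short-time correlations in the interacting measure $\langle\,\cdot\,\rangle=\EE[\,\cdot\,e^A]/\EE e^A$. For a kernel of compact support in momentum, not necessarily positive, define
\begin{equation}
U_1=\int d^3q\,du\;qu\,|K|,\qquad U_2=\int d^3q\,du\;q^2u\,|K|,\qquad U_3=\int d^3q\,du\;q^3u^2\,|K| .
\end{equation}

\begin{lemma}\label{interp}
Let $F=\cos\bk\cdot(X_t-X_{t'})$ and $u=t-t'>0$, and let $\Cov$ denote the covariance under $\EE$. For every $T\ge t$,
\begin{align}
|\Cov(F,A)|&\le\frac{k^2u^2}{2M^2}\,U_2,\label{cov}\\
\big|\langle F\rangle-\EE F-\Cov(F,A)\big|&\le\frac{k^2u^2}{2M^2}\Big[U_1^2+\frac{U_1}M\,(kuU_2+U_3)\Big].\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $D_\tau$ be the gradient with respect to a rigid shift of the part of the path after time $\tau$. It acts only on those pairs of times in $A$ that enclose $\tau$. Such pairs with separation $u'$ form a set of length at most $u'$. Therefore
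\[
|D_\tau A|\le U_1,\qquad |D_\tau D_{\tau'}A|\le U_2,\qquad \int d\tau''\sup_X|D_{\tau''}D_\tau D_{\tau'}A|\le U_3 .
\]
Let $X'$ be an independent copy of $X$ and $X^\theta=\theta X+\sqrt{1-\theta^2}\,X'$. Gaussian integration by parts gives the interpolation formula \cite{HPS}
\begin{equation}\label{price}
\frac d{d\theta}\EE\big[G(X^\theta)B(X)\big]=\frac1M\int d\tau\,\EE\big[(D_\tau G)(X^\theta)\cdot D_\tau B(X)\big]
\end{equation}
for smooth functionals with bounded derivatives. Taking $B=e^A/\EE e^A$ and integrating over $0<\theta<1$ yields
\begin{equation}\label{first}
|\langle G\rangle-\EE G|\le\frac{U_1}M\int d\tau\,\sup_X|D_\tau G| .
\end{equation}

Now take $G=F$. The derivative (\ref{price}) vanishes at $\theta=0$, because $D_\tau F$ is odd in $X$. Applying Eq.~(\ref{price}) a second time and using Taylor's formula, we obtain
\begin{equation}\label{taylor}
\Cov(F,B)=-\frac1{M^2}\int_0^1d\theta\,(1-\theta)\iint_{[t',t]^2}d\tau\,d\tau'\;\EE\big[F_\theta\,(\bk\cdot D_\tau)(\bk\cdot D_{\tau'})B\big],
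\end{equation}
where $F_\theta=e^{-(1-\theta^2)k^2u/2M}\cos[\theta\,\bk\cdot(X_t-X_{t'})]$. For $B=A$ this reads $\Cov(F,A)=\EE G$, with
\[
G=-\frac1{M^2}\int_0^1d\theta\,(1-\theta)F_\theta\iint_{[t',t]^2}d\tau\,d\tau'\,(\bk\cdot D_\tau)(\bk\cdot D_{\tau'})A .
\]
This proves Eq.~(\ref{cov}).

For $B=e^A/\EE e^A$ we have $DDB=(DDA+DA\otimes DA)B$. Equation~(\ref{taylor}) then shows that $\langle F\rangle-\EE F$ differs from $\langle G\rangle$ by at most $k^2u^2U_1^2/(2M^2)$. Finally, the product rule gives $\int d\tau\sup_X|D_\tau G|\le k^2u^2(kuU_2+U_3)/(2M^2)$. Inserting this in Eq.~(\ref{first}) proves Eq.~(\ref{second}).
\end{proof}

For the acoustic polaron we need lower bounds at long times. We use a martingale argument, a strategy employed in a different form in Ref.~\cite{BT}. Introduce the retarded field and its potential,
\begin{equation}
z_\bk(t)=\int_0^tdt'\,\eps k\,e^{-\eps k(t-t')}e^{-i\bk\cdot X_{t'}},\qquad V_z(\bx)=\int dn\,z_\bk e^{i\bk\cdot\bx}.
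\end{equation}
Then $A=\int_0^Tdt\,V_{z(t)}(X_t)$. The field stays in the set $\mathcal B$ defined by $|z_\bk|\le1$ and $z_{-\bk}=\bar z_\bk$. When the particle is at $\bx$, the field moves according to
\begin{equation}\label{flow}
\dot z_\bk=\eps k\,(e^{-i\bk\cdot\bx}-z_\bk).
\end{equation}
A dot will always denote the derivative along this motion at fixed $\bx$. Put $\|z\|^2=\int dn\,|z_\bk|^2$ and $N=\int dn\,|z_\bk|^2/(2k)$. On $\mathcal B$, Eq.~(\ref{flow}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{Ndot}
\dot N=\eps\big(V_z(\bx)-\|z\|^2\big),\qquad \tfrac12\|z\|^2\le N\le C\|z\| .
\end{equation}

\begin{lemma}\label{super}
Let $h(N)\ge0$ be continuous. Let $g(\bx,z)$ be $C^2$ in $\bx$, $C^1$ along the motion (\ref{flow}), and bounded between two positive constants on $\mathbb R^3\times\mathcal B$. If
\begin{equation}
\Lambda(\bx,z):=\frac{\frac12\Delta g+\dot g}{g}+(1+h)V_z(\bx)-h\|z\|^2\le\Lambda_0
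\end{equation}
on $\mathbb R^3\times\mathcal B$, then $E_\eps\ge-\Lambda_0$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{Ndot}), $\int_0^Tdt\,h\,(V_z-\|z\|^2)=\eps^{-1}\int_0^{N(T)}h\,dN\ge0$. Hence $A\le A'_T$, where $A'_T=\int_0^Tdt\,[(1+h)V_z-h\|z\|^2]$. By It\^o's formula, $g(X_t,z(t))\,e^{A'_t-\Lambda_0t}$ is a positive local supermartingale, and therefore a supermartingale. It follows that $\EE e^A\le e^{\Lambda_0T}\sup g/\inf g$.
\end{proof}

\section{Results and discussion}\label{results}

\subsection{BEC polaron}

In this subsection all constants depend on $M$ only. Define
\begin{equation}
c_1=\frac1{2\pi\mu},\qquad c_2=\frac1{4\pi\mu}\Big(\frac{\arcsin s}s-\sqrt{1-s^2}\Big),\qquad c_Q=\frac{s^2}{6\pi\mu}.
\end{equation}

\begin{theorem}\label{thmBEC}
There are a function $E_{\rm ren}(\alpha)$ and a number $e_*$, depending only on $M$, such that the following hold for all $\alpha>0$ and $q_c\ge2\alpha$.

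(a) The exact energy is
\begin{equation}
E=-c_1\alpha q_c-c_2\alpha^2\ln q_c+E_{\rm ren}(\alpha)+O\Big(\frac{\alpha+\alpha^3\ln^2(q_c/\alpha)}{q_c}\Big).
\end{equation}

(b) The renormalized energy satisfies
\begin{equation}\label{strong}
\big|E_{\rm ren}(\alpha)-c_2\alpha^2\ln\alpha-e_*\alpha^2\big|\le\frac{\alpha}{2\sqrt2\,\mu^2}.
\end{equation}

(c) The errors of the variational energies are
\begin{align}
E^F-E&=c_2\,\alpha^2\ln(q_c/\alpha)+O(\alpha+\alpha^2),\label{errF}\\
E^Q-E&=(c_2-c_Q)\,\alpha^2\ln(q_c/\alpha)+O(\alpha+\alpha^2),\qquad c_2>c_Q.
\end{align}
\end{theorem}

The existence of the limit in (a) and the value of $c_2$ are due to Lampart \cite{Lampart}. The uniform remainder and parts (b) and (c) are new. The proof does not rely on Ref.~\cite{Lampart}.

\begin{proof}[Proof of (a) and (b)]
We show that for $\eta\ge0$ and $2\le R\le R'\le2R$,
\begin{equation}\label{step}
\big|f_\eta(R')-f_\eta(R)+c_1(R'-R)+c_2\ln(R'/R)\big|\le C\,\frac{\ln^2R+\eta^2}R .
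\end{equation}

\emph{Adding one momentum shell.} For $R\le r\le R'$, let $K_r$ equal $K^\eta$ for $1/R<q<R$, equal $K^0$ for $R<q<r$, and vanish otherwise. Let $A_r$ be its action. By Lemma~\ref{compare} and Eq.~(\ref{Kdiff}), the energies for $K_R$ and $K_{R'}$ differ from $f_\eta(R)$ and $f_\eta(R')$ by $O((1+\eta^2)/R)$. At finite $T$,
\begin{equation}\label{HF}
\frac d{dr}\ln\EE e^{A_r}=a\int_{|\bk|=r}d^2k\iint_{0<t'<t<T}dt\,dt'\,e^{-r^2u/2}\langle F\rangle,
\end{equation}
with $F$ and $u$ as in Lemma~\ref{interp}.

Since $K_r\le K^0$, we have $U_1,U_3\le C\ln R$ and $U_2\le CR$. Let $A_r^0$ be the action for $K^0$ on the whole ball $q<r$. By Eq.~(\ref{Kdiff}), the kernel of $A_r-A_r^0$ has $U_2\le C(1/R+\eta)$. We apply Eq.~(\ref{second}) to $A_r$ and Eq.~(\ref{cov}) to $A_r-A_r^0$, and find
\[
\langle F\rangle=e^{-r^2u/2M}+\Cov(F,A_r^0)+O\big(r^2u^2(1+r^2u)(\ln^2R+\eta)\big).
\]
We insert this in Eq.~(\ref{HF}) and divide by $T$. The remainder contributes $O((\ln^2R+\eta)/r^2)$, uniformly in $T$. As $T\to\infty$, the first term contributes $8\pi a\mu=c_1$.

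\emph{The covariance.} Write $d_k=k^2/(2\mu)$. Two phonon lines with momenta $\bk$ and $\bq$ are correlated only when their time intervals overlap. On each side of the overlap one of the two lines protrudes, which gives a factor $1/d_k+1/d_q$. The limit $T\to\infty$ may be taken under the integrals by Eq.~(\ref{cov}). The covariance therefore contributes
\[
a^2\int_{|\bk|=r}d^2k\int_{q<r}d^3q\,\Big(\frac1{d_k}+\frac1{d_q}\Big)^2\Big[\frac1{d_k+d_q+\bk\cdot\bq/M}-\frac1{d_k+d_q}\Big].
\]
We integrate over the angles and substitute $q=r\tan(\varphi/2)$. The result is
\begin{equation}\label{c2}
\frac1{\pi^2\mu r}\int_0^{\pi/2}\frac{d\varphi}{\sin^2\varphi}\Big[\frac{\operatorname{artanh}(s\sin\varphi)}{s\sin\varphi}-1\Big]
=\frac1{2\pi\mu r}\sum_{j\ge0}\binom{2j}{j}\frac{s^{2j+2}}{4^j(2j+3)}=\frac{c_2}r .
\end{equation}
The last equality holds because the series equals $s^{-1}\int_0^sx^2(1-x^2)^{-1/2}dx$. Its term $j=0$ gives $c_Q/r$, so $c_2>c_Q$. Integrating over $R<r<R'$ proves Eq.~(\ref{step}).

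\emph{Summing the shells.} The right side of Eq.~(\ref{step}) is summable over $R,2R,4R,\dots$. Hence there is a number $e(\eta)$ such that, for $R\ge2$,
\begin{equation}\label{fexp}
f_\eta(R)=-c_1R-c_2\ln R+e(\eta)+O\big((\ln^2R+\eta^2)/R\big).
\end{equation}
By Eq.~(\ref{scaling}), this is (a) with $E_{\rm ren}=c_2\alpha^2\ln\alpha+\alpha^2e(1/\alpha)$. Lemma~\ref{compare} and Eq.~(\ref{Kdiff}) give, for every $R$,
\begin{equation}\label{etabound}
|f_\eta(R)-f_0(R)|\le\int d^3k\,\frac{4a\eta^2}{k^2(k^2+2\eta^2)}=\frac\eta{2\sqrt2\,\mu^2}.
\end{equation}
The same bound then holds for $|e(\eta)-e(0)|$. This is (b) with $e_*=e(0)$.
\end{proof}

\begin{proof}[Proof of (c)]
We work in the rescaled variables. Equations~(\ref{fexp}) and (\ref{etabound}) give $f_\eta(R)=-c_1R-c_2\ln R+O(1+\eta)$. It remains to show that, up to $O(1+\eta)$, the rescaled $E^F$ equals $-c_1R$ and the rescaled $E^Q$ equals $-c_1R-c_Q\ln R$.

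By Lemma~\ref{compare} we may use the kernel $K^0$ on $r_0<k<R$, where $r_0$ is a constant fixed below. The case $R\le r_0$ is covered by the same lemma. For this kernel $E^{(2)}=-c_1(R-r_0)$.

Write $S=1-y$ with $0\le y<1$, and put $\ell=k^2u/(2M)$ and $\bar y=\int d\nu\,p_uy$. The Gaussian factor in Eq.~(\ref{ES}) is $e^{-\ell(1-\bar y)}$. Taylor's theorem and Jensen's inequality give
\[
0\le e^{-\ell(1-\bar y)}-e^{-\ell}-\ell e^{-\ell}\bar y\le\frac{\ell^2}2\int d\nu\,p_u\,y^2 .
\]
Moreover, $\frac32[-y-\ln(1-y)]$ is at least $\frac34y^2$, and for $y\le\frac12$ it is at most $\frac34y^2+y^3$. Consequently
\begin{equation}\label{sandwich}
\int\frac{d\nu}{2\pi}\Big[\Big(\frac34-\tilde\chi\Big)y^2-\chi y\Big]\le E_S-E^{(2)}\le\int\frac{d\nu}{2\pi}\Big[\frac34y^2+y^3-\chi y\Big],
\end{equation}
where the upper bound requires $y\le\frac12$, and
\[
\chi(\nu)=\frac aM\int\frac{d^3k\;k^2}{d_k(d_k^2+\nu^2)},\qquad
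\tilde\chi(\nu)=\frac a{4M^2}\int d^3k\,k^4\int_0^\infty du\,u\,e^{-k^2u/2}\,\frac{1-\cos\nu u}{\nu^2}.
\]
Both functions are bounded by $C\int_{r_0}^\infty k^2dk/(k^4+\nu^2)\le C'/(r_0+|\nu|^{1/2})$. We fix $r_0$ so that both are at most $3/8$.

For $E^Q$, we minimize the left integrand of Eq.~(\ref{sandwich}) pointwise and insert $y=2\chi/3$ on the right. Since $(r_0+|\nu|^{1/2})^{-3}$ is integrable, both sides equal $-\int d\nu\,\chi^2/(6\pi)+O(1)$. Carrying out the $\nu$ integral first gives
\[
\int\frac{d\nu}{6\pi}\,\chi^2=\frac{a^2}{6M^2}\iint\frac{d^3k\,d^3q\;k^2q^2}{d_k^2d_q^2(d_k+d_q)}
=\frac{2c_Q}\pi\int_{r_0}^R\!\!\int_{r_0}^R\frac{dk\,dq}{k^2+q^2}=c_Q\ln R+O(1).
\]

For $E^F$ we have $y=b\,\Omega^2/(\nu^2+\Omega^2)$ with $0\le b<1$. The left side of Eq.~(\ref{sandwich}) is then at least $\frac3{32}b^2\Omega-Cb\,\Omega^{1/2}$, which is bounded below by a constant. Together with $E^F\le E^{(2)}$, this gives $E^F=E^{(2)}+O(1)$.
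\end{proof}

Equation~(\ref{errF}) accounts for both observations of Ref.~\cite{Vlietinck}. Compared with the non-renormalized energy, Feynman's error is of relative order $(\alpha/q_c)\ln(q_c/\alpha)$ when $q_c\gg\alpha\ge1$, and is therefore small. After the linear term is subtracted, the same error is as large as the energy itself. For the mass ratio $M=5/19$ used there, $c_2=0.207$ and $c_Q=0.160$. The best isotropic quadratic action thus recovers $77\%$ of the logarithm at every coupling. This turns the order-$\alpha^2$ observation of Ref.~\cite{IT} into a nonperturbative statement.

At strong coupling the logarithm is cut off at the momentum $\alpha$ rather than at the inverse healing length. As a result $E_{\rm ren}$ is positive and grows as $\alpha^2\ln\alpha$, whereas Landau-Pekar theory gives a negative multiple of $\alpha^2$. Changing the reference scale in the counterterm $\ln q_c$ by a constant factor only shifts $e_*$.

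\subsection{Acoustic polaron}

In this subsection constants may depend on $\lambda$, but not on $k_0$.

\begin{theorem}\label{thmAC}
Fix $\lambda=\alpha k_0>0$ and let $k_0\to\infty$.

(a) For every $\lambda$, $\;E=k_0^2\,e_P(\lambda)+O(k_0^{4/3}\ln k_0)$.

(b) For every $\lambda<\lambda_c$, $\;E=-\dfrac{2\lambda}\pi k_0+O(k_0^{2/3})$.

(c) Both $E^F/k_0^2$ and $E^Q/k_0^2$ tend to $e_G(\lambda)$.

(d) The thresholds satisfy $0<\lambda_c<2.494<\lambda_F\approx2.531$. For $\lambda>\lambda_c$ we have $e_P(\lambda)<e_G(\lambda)$ and $e_P(\lambda)\le-c\,(\lambda-\lambda_c)$, with $c>0$ independent of $\lambda$.
\end{theorem}

Part (a) is the acoustic counterpart of the theorem of Donsker and Varadhan \cite{DV} and of Lieb and Thomas \cite{LT}. Below $\lambda_c$ its leading term vanishes, and part (b) supplies the true leading term. We first construct the function $g$ needed in Lemma~\ref{super}.

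\begin{lemma}\label{glemma}
Fix $0<\beta\le1$. For $0<\delta\le\frac12$ put $\kappa(z)=\beta\|z\|^2-e_P(\lambda/\beta)+\delta$. There is a function $g(\bx,z)$ such that, on $\mathbb R^3\times\mathcal B$,
\[
\big(\tfrac12\Delta+2V_z\big)g\le\kappa g,\qquad C^{-1}\le g\le C\delta^{-2},\qquad |\dot g|\le C\eps\,\delta^{-1/2}\ln(1/\delta)\,g .
\]
\end{lemma}

\begin{proof}
We allow all $z$ with $z_{-\bk}=\bar z_\bk$ and $\|z\|\le1+\sup_{\mathcal B}\|z\|$. Then $V_z$ is smooth and uniformly bounded in $L^2$ and in $L^\infty$. For normalized $\psi$,
\[
2\int d^3x\,V_z|\psi|^2\le\beta\|z\|^2+(\lambda/\beta)\,\mathcal I(\psi).
\]
Hence $H_z=-\frac12\Delta-2V_z\ge-(\kappa-\delta)$, and $\kappa-\delta\ge0$.

Let $\Phi(t,\bx)=\EE_\bx\exp[2\int_0^tdt'\,V_z(X_{t'})]$, where the path starts at $\bx$. Duhamel's formula gives $\Phi=1+2\int_0^tdt'\,e^{-t'H_z}V_z$. The operator $e^{-H_z}$ is bounded from $L^2$ to $L^\infty$, by the Feynman-Kac formula. Therefore
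\[
e^{-Ct}\le\Phi\le C(1+t)\,e^{(\kappa-\delta)t}.
\]
Define $g=\int_0^\infty dt\,e^{-\kappa t}\Phi$. It solves $(H_z+\kappa)g=1$ and satisfies the first two claims.

At fixed $(\bx,z)$, regard $g$ as the normalization of a probability measure on pairs $(t,X)$, and denote its mean by an overbar. The bounds on $\Phi$ give $\overline{e^{\delta t/2}}\le C\delta^{-2}$. By Jensen's inequality, $\bar t\le(2/\delta)\ln(C\delta^{-2})$.

The exponent of the weight is an affine function of $z$ minus $\beta t\|z\|^2$. For a direction $w$ with $\|w\|=1$ and for $|r|\le1$, Jensen's inequality therefore gives
\[
\ln(C\delta^{-2})\ge\ln\frac{g(\bx,z+rw)}{g(\bx,z)}\ge r\,\partial_w\ln g-\beta r^2\,\bar t .
\]
Choosing $r=\pm\delta^{1/2}$ yields $|\partial_w\ln g|\le C\delta^{-1/2}\ln(1/\delta)$. Since $\|\dot z\|\le C\eps$, the last claim follows.
\end{proof}

\begin{proof}[Proof of (a)]
We use Lemma~\ref{super} with $h=1$ and with $g$ from Lemma~\ref{glemma} for $\beta=1$. Then
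\[
\Lambda\le-e_P(\lambda)+\delta+C\eps\,\delta^{-1/2}\ln(1/\delta).
\]
The choice $\delta=\eps^{2/3}$ gives $E_\eps\ge e_P-C\eps^{2/3}\ln(1/\eps)$. The upper bound is $E_\eps\le e_P$.
\end{proof}

\begin{proof}[Proof of (b)]
The upper bound follows from Eq.~(\ref{chain}), since
\[
E_\eps^{(2)}=-\int dn\,\frac{2\eps}{k+2\eps}=-\frac{2\lambda}\pi\eps+O(\eps^2).
\]
For the lower bound we let $h$ rise from nearly $0$ at weak fields to $1$ at strong fields.

\emph{Construction of $h$ and $g$.} Let $\mathcal W$ be the space of Fourier transforms of finite measures. Its norm is the total variation of the measure, which dominates the supremum norm. On $\mathcal W$ the operator $L_z=(-\frac12\Delta)^{-1}V_z$ has norm at most $\sup_{\mathbf p}\int dn\,2|z_\bk|/|\bk+\mathbf p|^2$. We use $|z_\bk|\le1$ where $|\bk+\mathbf p|<\|z\|^{2/3}$, and the Cauchy-Schwarz inequality elsewhere. With $|\dot z_\bk|\le2\eps$ we obtain
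\begin{equation}\label{Lnorm}
\|L_z\|\le C\|z\|^{2/3},\qquad \|L_{\dot z}\|\le C\eps .
\end{equation}
By Eq.~(\ref{Ndot}) we can fix $N_*>0$, independent of $\eps$, such that $\|L_z\|\le1/6$ whenever $N\le2N_*$.

Let $\zeta$ be a smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
\[
h=\eps^{1/3}+(1-\eps^{1/3})\,\zeta(N/N_*),\qquad g_1=[1-(1+h)L_z]^{-1}1\quad(N\le2N_*).
\]
Then $\frac12\Delta g_1+(1+h)V_zg_1=0$ and $\frac12\le g_1\le\frac32$. Also $g_1-1=O(\|z\|^{2/3})$ in $\mathcal W$.

By Eq.~(\ref{Ndot}) there is a $y_0>0$ such that $N\ge N_*$ implies $\|z\|\ge y_0$. Let $g_2$ be the function of Lemma~\ref{glemma} for $\beta=\lambda/\lambda_c<1$ and $\delta=\frac12\min\{1,(1-\beta)y_0^2\}$. Since $e_P(\lambda_c)=0$, we have $\kappa=\beta\|z\|^2+\delta$. Finally, set
\[
g=(1-\tilde\zeta)\,g_1+\tilde\zeta\,g_2,\qquad\tilde\zeta=\zeta(N/N_*-1).
\]

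\emph{Weak fields, $N\le N_*$.} Here $g=g_1$ and $\Lambda=\dot g_1/g_1-h\|z\|^2$. Using $\dot h=O(\eps)$ and Eq.~(\ref{Lnorm}),
\[
\dot g_1=[1-(1+h)L_z]^{-1}\big[(1+h)L_{\dot z}+\dot hL_z\big]g_1=(1+h)L_{\dot z}1+O(\eps\|z\|^{2/3}).
\]
At the position of the particle, Eq.~(\ref{flow}) gives
\[
(L_{\dot z}1)(\bx)=2\eps\int dn\,\frac{1-z_\bk e^{i\bk\cdot\bx}}k=\frac{2\lambda}\pi\eps+O(\eps\|z\|).
\]
Since $\eps^{1/3}\le h\le\eps^{1/3}+C\|z\|$ and $\|z\|$ is bounded, we find
\[
\Lambda\le\frac{2\lambda}\pi\eps+C\eps^{4/3}+C\eps\|z\|^{2/3}-\eps^{1/3}\|z\|^2\le\frac{2\lambda}\pi\eps+C'\eps^{4/3},
\]
where the last step is a maximization over $\|z\|$.

\emph{Strong fields, $N\ge N_*$.} Here $h=1$. Both $g_1$ (where it is used) and $g_2$ satisfy $(\frac12\Delta+2V_z)g_i\le\kappa g_i$. So does $g$, because $\tilde\zeta$ does not depend on $\bx$. Since $\delta$ is fixed, $\dot g/g=O(\eps)$. Thus
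\[
\Lambda\le\delta-(1-\beta)y_0^2+C\eps,
\]
which is negative for small $\eps$.

Lemma~\ref{super} now gives $E_\eps\ge-2\lambda\eps/\pi-C\eps^{4/3}$.
\end{proof}

\begin{proof}[Proof of (c)]
In Feynman's family, the limit $W\to0$ gives $\mathcal R=3\Omega/4$ and $\sigma^2(u)=(1-e^{-\Omega u})/\Omega\le1/\Omega$. Hence $E^F\le k_0^2e_G$.

For the converse, take any $S\le1$ and $0<\nu_1\le1$, and define
\[
\gamma(u)=\int_{|\nu|>\nu_1}\frac{d\nu}{2\pi}\,\frac{2S\cos\nu u}{\nu^2},\qquad\Omega=\frac1{\gamma(0)}.
\]
Then $\sigma^2(u)\ge\gamma(0)-\gamma(u)\ge0$. For $k<1$ this implies $e^{-k^2\sigma^2/2}\le e^{-k^2/2\Omega}+|\gamma(u)|/2$. Plancherel's theorem gives $\int du\,\gamma^2\le C\nu_1^{-3}$. By the Cauchy-Schwarz inequality, the integral of $|\gamma|$ against the kernel (\ref{KAC}) is at most $C\eps^{1/2}\nu_1^{-3/2}$.

For $p\ge0$ we have $S-1-\ln S\ge\ln(1+p)-pS$. We take $p=\Omega^2/\nu^2$ for $|\nu|>\nu_1$ and $p=0$ otherwise. Using $\int d\nu\ln(1+\Omega^2/\nu^2)=2\pi\Omega$, we obtain $\mathcal R\ge3\Omega/4-C(\nu_1\Omega)^{1/2}$. In rescaled units, therefore,
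\[
E_S\ge\frac{3\Omega}4-\int dn\,e^{-k^2/2\Omega}-C(\nu_1\Omega)^{1/2}-C\eps^{1/2}\nu_1^{-3/2}.
\]
If $\Omega$ exceeds a suitable constant, the first three terms have a positive sum. Otherwise their sum is at least $e_G-C\nu_1^{1/2}$. Since $e_G\le0$, the choice $\nu_1=\eps^{1/4}$ gives $E^Q/k_0^2\ge e_G-C\eps^{1/8}$.
\end{proof}

\begin{proof}[Proof of (d)]
The H\"older, Hausdorff-Young and Sobolev inequalities give $\mathcal I\le C\|\psi\|_3^4\le C'\mathcal T$, so $\lambda_c>0$. Similarly, $\mathcal I\le4\pi\|\psi\|_4^4\le C\mathcal T^{3/2}$. Along a sequence with $\mathcal T/\mathcal I\to\lambda_c$, the bounded quantity $\mathcal I$ therefore stays above some $c>0$. Using this sequence as trial states gives $e_P\le-c(\lambda-\lambda_c)$.

Let $J_j(x)=\int_0^xdt\,t^{2j+2}e^{-t^2}$. A Gaussian with $\Omega=1/(2x^2)$ has $\mathcal T/\mathcal I=3\pi x/(16J_0(x))$. This ratio diverges as $x\to0$ and as $x\to\infty$. It is minimal at the unique positive root $x\approx1.51$ of $J_0(x)=x^3e^{-x^2}$, which gives $\lambda_F\approx2.531$.

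To bound $\lambda_c$, let $\phi_0$ and $\phi_2$ be the normalized $s$ states with zero and two radial nodes of the oscillator with $\Omega=2/9$, both positive at the origin. For $\psi=(\sqrt{270}\,\phi_0+\phi_2)/\sqrt{271}$ one has $\mathcal T=(270+\frac{11}3)/(6\cdot271)<0.16831$ and
\[
\hat\rho_\bk=e^{-t^2/2}P(t),\qquad
P=1+\frac1{271}\Big(-\frac43t^2+\frac{56}{15}t^4-\frac2{15}t^6+\frac{t^8}{120}\Big),\qquad t=\frac{3k}2 .
\]
At $x=3/2$, the formula $J_0=\frac{\sqrt\pi}4\operatorname{erf}x-\frac x2e^{-x^2}$ and the recursion $J_j=(j+\frac12)J_{j-1}-\frac12x^{2j+1}e^{-x^2}$ give
\[
(J_0,\dots,J_4)=(0.349045,\ 0.345706,\ 0.464077,\ 0.723848,\ 1.231366).
\]
Since $P^2\ge2P-1$, we find $\mathcal I>\frac2\pi(\frac23)^3\times0.35779>0.067489$. Hence $\lambda_c<2.494$.

For $\lambda_c<\lambda\le\lambda_F$ we have $e_P<0=e_G$. For $\lambda>\lambda_F$ the infimum $e_G$ is attained by a Gaussian $\psi$. If $e_P=e_G$, this $\psi$ would minimize the Pekar functional and so be an eigenfunction of $-\frac12\Delta-2V_{\hat\rho}$. That is impossible, because $V_{\hat\rho}$ is bounded and $\Delta\psi/\psi$ is not.
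\end{proof}

Theorem~\ref{thmAC} determines the limit of the relative difference $\Delta E=(E-E^F)/E$ that was plotted in Ref.~\cite{Vlietinck}:
\begin{equation}\label{DeltaE}
\lim_{k_0\to\infty}\Delta E=
\begin{cases}
0,&\lambda<\lambda_c,\\
1,&\lambda_c<\lambda\le\lambda_F,\\
1-e_G(\lambda)/e_P(\lambda)>0,&\lambda>\lambda_F .
\end{cases}
\end{equation}
The first line follows from (b) and Eq.~(\ref{chain}), and the other two follow from (a), (c) and (d). The same limits hold with $E^Q$ in place of $E^F$.

The limiting energy $e_P$ has a corner at $\lambda_c$, so the transition is of first order in this limit. We make no claim of a singularity at finite $k_0$. Vlietinck \emph{et al.} observed that $\Delta E$ peaks at the variational transition, which lies at $\lambda\approx2.8$ for $k_0=10$ and at $\lambda\approx2.6$ for $k_0=50$. These positions are consistent with $\lambda_F\approx2.531$. Equation~(\ref{DeltaE}) shows that the height of the peak does not stay at a few percent. Throughout $2.494\le\lambda\le2.53$ the exact energy is of order $k_0^2$, while every isotropic quadratic action gives $o(k_0^2)$.

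\section{Conclusions}

We have determined the large-cutoff ground-state energies of two Fr\"ohlich-type polarons and the error that Feynman's approach makes for each. For the BEC polaron the expansion is uniform in coupling and cutoff. It yields the strong-coupling law (\ref{strong}) and shows that the best isotropic quadratic action misses a fixed part of the logarithmic term. For the acoustic polaron the energy switches from the perturbative value to the Pekar value at $\lambda_c$. Gaussian trial paths switch later, and in the intervening window they miss the entire leading term.

The constants $e_*$ and $\lambda_c$ are defined exactly, but we have not evaluated $e_*$, and for $\lambda_c$ we have given only bounds. Apart from Eq.~(\ref{strong}), the constants in the remainders are not explicit, so the theorems do not provide error bars at a particular simulated cutoff. The results concern the Fr\"ohlich-type Hamiltonians themselves, which describe a real condensate only for weak impurity-boson interactions.

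\end{document}
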